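\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\St}{{\mathbb S}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\TM}{\widehat{TMF}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

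\title[$TMF$--characteristic classes and the splitting of $MString$]
{$TMF$--Characteristic Classes for String Bundles and the $K(2)$--local Splitting of $MString$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N34; Secondary 55N22, 55R40}

\begin{abstract}
We compute the $K(2)$--local $TMF$--cohomology of $BString$ at the primes 2 and 3, with no level structure. The computation rests on a system of generators which is permuted by the automorphisms of the supersingular curve. We deduce that $MString$ splits $K(2)$--locally into a wedge of suspensions of spectra of topological modular forms, and that the $K(2)$--local Witten orientation has a unital section.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The structure of spin bordism is governed by characteristic classes. Anderson, Brown and Peterson \cite{ABP} multiplied the $KO$--orientation by monomials in the $KO$--Pontryagin classes to obtain projections for their splitting of $MSpin$. For string bordism the corresponding orientation is the Witten orientation $\sigma:MString\to TMF$ of \cite{AHS,AHR}. At the prime 2 it is expected to be the first projection of a similar splitting, with a connective form of $\Sigma^{16}TMF_0(3)$ as a further summand \cite[Section 7]{MR}. This work determines the relevant characteristic classes in the $K(2)$--local category and proves the splitting there.

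We denote $K(2)$--localization by a hat. Building on the computation of Laures \cite{La} for $TMF_1(3)$, Laures and Olbermann \cite[Theorems 1.1 and 1.2]{LO} constructed Pontryagin classes $\pi_i$ and a class $r=1+\tilde r$ in $TMF_0(3)$--cohomology. They proved that at the prime 2
\begin{equation}\label{LOthm}
\TM_0(3)^*BString\cong \TM_0(3)^*[\![\tilde r,\pi_1,\pi_2,\ldots]\!].
\end{equation}
Kitchloo, Lorman and Wilson \cite{KLW} have related results for Real Johnson--Wilson theories. These computations descend from a complex oriented theory along a group of order two. To reach $TMF$ itself one has to descend along the quaternion group, which does not preserve these generators.

The known splittings of $MString$ at small primes need an auxiliary smash factor. Hovey and Ravenel \cite{HR} use a finite complex at the prime 3. Laures and Schuster \cite{LS} work $K(2)$--locally at the prime 2 and use a periodic form of Ravenel's spectrum $T(2)$. The result closest to ours is due to Tokic \cite{To}. For a certain subgroup $U$ of index 4 in the Morava stabilizer group, he splits $E_2^{hU}\wedge MString$ into suspensions of $\TM_0(3)$, and he shows that $E_2^{hU}\wedge\sigma$ has a unital section. He raises the problem of removing the factor $E_2^{hU}$ from both statements, and he names $TMF$ and $TMF_0(5)$ as candidates for further summands.

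Let $p$ be one of the primes 2 and 3 and let $\ell$ be the other one. (At larger primes $TMF$ and $MString$ are complex orientable.) Except in Theorem \ref{uncompleted} and its proof, all spectra, wedges and smash products are $K(2)$--localized at $p$. For $\Gamma\subset GL_2(\F_\ell)$ put $\TM(\Gamma)=\TM(\ell)^{h\Gamma}$. The full group gives $\TM$ and a Borel subgroup gives $\TM_0(\ell)$. Set
$$S={\mathbb P}^1(\F_\ell),\qquad d=4(\ell+1).$$
Let $\cM$ be the set of monomials in variables $r_{n,s}$ of degree $dn$, where $n\ge0$ and $s\in S$. The group $GL_2(\F_\ell)$ acts on $\cM$ through $S$. We write $|m|$ for the degree of $m\in\cM$ and $\Gamma_m$ for its stabilizer in $\Gamma$. The following theorem extends \eqref{LOthm} to all $\Gamma$ and to both primes.

\begin{thm}\label{main}
There are classes $r_n\in\TM_0(\ell)^{dn}BString$ for $n\geq 0$, with $r_0=\tilde r$ if $p=2$, such that the following holds.
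\begin{enumerate}
\item The conjugates $r_{n,s}$ of the $r_n$ are free generators at full level $\ell$:
$$\TM(\ell)^*BString\cong\TM(\ell)^*[\![r_{n,s}\mid n\ge0,\ s\in S]\!].$$
\item For every $\Gamma\subset GL_2(\F_\ell)$, each monomial $m$ has a lift $\tilde m$ to $\TM(\Gamma_m)$--cohomology, and these lifts induce an equivalence
$$\TM(\Gamma)\wedge BString_+\simeq\bigvee_{m\in\cM/\Gamma}\Sigma^{|m|}\TM(\Gamma_m).$$
\item The map $(a_m)\mapsto\sum\tr_{\Gamma_m}^\Gamma(a_m\tilde m)$ is an isomorphism
$$\prod_{m\in\cM/\Gamma}\TM(\Gamma_m)^{*-|m|}\lra\TM(\Gamma)^*BString.$$
\end{enumerate}
In particular, the case $\Gamma=GL_2(\F_\ell)$ determines $\TM^*BString$.
\end{thm}

The idea is that $r$ is the value at a point of order $\ell$ of a characteristic class $R(x)$ which depends on the Weierstrass coordinate $x$ and involves no level structure. The $r_{n,s}$ are the coefficients of $R(x)$ in an interpolation basis attached to the points of order $\ell$.

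Combining Theorem \ref{main} with the action of the full stabilizer group, we obtain the splitting.

\begin{thm}\label{split}
The following holds in the $K(2)$--local category.
\begin{enumerate}
\item There are equivalences
\begin{align*}
MString&\simeq\bigvee_{\N}\Bigl(\TM_0(5)\vee\bigvee_{j=0}^2\bigl(\Sigma^{64j}\TM\vee\Sigma^{16j}\TM_0(3)\bigr)\Bigr)&&\text{for }p=2,\\
MString&\simeq\bigvee_{\N}\Bigl(\TM\vee\Sigma^{36}\TM\vee\TM(2)\Bigr)&&\text{for }p=3.
\end{align*}
\item The Witten orientation $\sigma:MString\to\TM$ has a unital section.
\item For $\Gamma=GL_2(\F_\ell)$ the characteristic number map
$$(\sigma\cdot\tilde m)_m:MString\lra\bigvee_{m\in\cM/\Gamma}\Sigma^{|m|}\TM(\Gamma_m)$$
has a left inverse.
\end{enumerate}
\end{thm}

We do not obtain a splitting of the connective spectrum $MString_{(2)}$. For the characteristic classes, however, we can say what happens before completion. It turns out that the hats in \eqref{LOthm} cannot be removed.

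\begin{thm}\label{uncompleted}
Let $T=TMF_0(3)_{(2)}$, let $T_2$ be its $2$--completion and let $p_1^{\mathbb Q}$ be the first rational Pontryagin class. Then $T^*BSpin=T^*[\![\pi_1,\pi_2,\ldots]\!]$ injects into $T^*BString$, and there is a short exact sequence
$$0\to p_1^{\mathbb Q}\cdot H^*(BSpin;T_2^*/T^*)\to\frac{T^*BString}{T^*BSpin}\to\tilde r\cdot\widehat T^*[\![\tilde r,\pi_1,\pi_2,\ldots]\!]\to0.$$
In particular, not every class in $T^*BString$ is a power series in $\tilde r$ and the $\pi_i$ with coefficients in $T^*$.
\end{thm}

Section \ref{total} constructs the class $R(x)$ from cubical structures. In Section \ref{norms} we lift the monomials by means of norms and prove Theorem \ref{main}. Section \ref{module} determines the Morava $K$--homology of $MString$ as a representation of the stabilizer group, and Section \ref{realize} realizes the resulting decomposition by spectra. Theorem \ref{uncompleted} is proved in Section \ref{uncomp}. Two calculations with cubical structures are deferred to the appendix.

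\section{Cubical structures and the total class}\label{total}

In this section we find generators for the Morava $E$--cohomology of $BString$ which are permuted by the automorphisms of the supersingular curve. We begin with notation and with the results that we take from the literature.

Let $C_0$ be the curve $y^2+y=x^3$ if $p=2$ and $y^2=x^3-x$ if $p=3$. Its Frobenius over $k=\F_{p^2}$ is $-p$. Let $E$ be the Morava $E$--theory of its formal group over $k$, let $\m\subset E_0$ be the maximal ideal and let $C/E_0$ be the universal deformation of $C_0$. The endomorphisms of the formal group of $C_0$ form the maximal order $\cO$ of the quaternion division algebra over ${\mathbb Q}_p$. Set
$$\St=\cO^\times,\qquad\GG=\St\rtimes\Gal(k/\F_p),\qquad G=\Aut(C_0)\rtimes\Gal(k/\F_p).$$
The group $\GG$ acts on $E$ by $E_\infty$--maps. Its subgroup $G$ surjects onto $GL_2(\F_\ell)$ through the action on $C[\ell]$, and $\TM(\Gamma)$ is the homotopy fixed point spectrum of $E$ for the preimage of $\Gamma$, see \cite{Be}.

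We identify $S$ with the set of points of order $\ell$ in $C(E_0)$ up to sign. The group $\Aut(C_0)$ has order 24 for $p=2$ and order 12 for $p=3$. It has a normal Sylow $p$--subgroup $Q$, which is $Q_8$ or $\Z/3$. Put $Z=Q\cap\{\pm1\}$. Then $Q/Z$ acts simply transitively on $S$.

Fix a complex orientation $z$ of $E$. For $p=2$ we take one which comes from a Real orientation \cite{HaS}. For $s\in S$ let $x_s=z^{-2}+\ldots$ be the Weierstrass $x$--coordinate on $C$ which vanishes at $s$. It has cohomological degree $-4$. It is unique, so $gx_s=x_{gs}$ for $g\in G$. Fix $s_0\in S$ and write
$$x=x_{s_0},\qquad x_s=x-e_s\quad\text{with }e_s\in E^{-4}.$$
The differences $e_s-e_t$ are units for $s\ne t$.

A power series ring in infinitely many variables always means the product over all monomials. For a space $X$ with finite skeleta $X_j$, compactness of the coefficients gives $E^*X=\lim E^*X_j$.

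\begin{prop}\label{known}
\begin{enumerate}
\item We have $E^*BSpin=E^*[\![p_1,p_2,\ldots]\!]$, and classes are detected on the maximal tori of the groups $Spin(2n)$. There the series $q(x)=\sum_{i\geq 0}(-x)^ip_i$ restricts to $\prod_j(1-x/x(z_j))$, where the $z_j$ are the Euler classes of the standard plane bundles.
\item The $K(2)$--homology of $BString$ is even, and there is a reduced class $t$ of degree $0$ with $E^*BString=E^*[\![t,p_1,p_2,\ldots]\!]$.
\end{enumerate}
\end{prop}

\begin{proof}
For $p=2$ this is \cite[Theorems 1.2 and 1.3]{La}, extended from $TMF_1(3)$ to $E$. The classes $p_i$ are the ones defined there, because on the curve $y^2+a_1xy+a_3y=x^3$ the product of $x/y$ and its conjugate is $-1/x$.

For $p=3$ the first part follows from the Atiyah--Hirzebruch spectral sequence. The fibration $K(\Z,3)\to BU\langle6\rangle\to BSU$ induces a short exact sequence of Hopf algebras in $K(2)$--homology, see \cite{RWY} and also \cite{AS}. So does its $3$--local retract $K(\Z,3)\to BString\to BSpin$. By \cite{RW} the ring $K(2)^*K(\Z,3)$ is a power series ring on one even generator. Hence $K(2)^*BString$ is a power series ring over $K(2)^*BSpin$ on a lift of this generator. The statement for $E$ follows from \cite[Proposition 2.5]{HSt} and Nakayama's lemma.
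\end{proof}

\begin{lemma}\label{chern}
The class $p_i$ is a power series over $E^*$ in the Chern classes of the complexified universal bundle, and only monomials of degree at least $4i$ occur. In particular, $p_i$ vanishes on complexes of dimension less than $4i$.
\end{lemma}

\begin{proof}
Put $w=1/x(z)=z^2+\ldots$ and $\bar z=[-1](z)$. Every power series invariant under $z\mapsto\bar z$ is a power series in $w$. This applies to $z+\bar z$, which has no constant term, and to $z\bar z=-w+\ldots$. On a torus the Chern polynomial is $\prod_j(1+(z_j+\bar z_j)u+z_j\bar z_ju^2)$. Give $p_i$ the weight $i$. Comparing coefficients of $u^{2i}$ we find
$$c_{2i}=(-1)^ip_i+\text{terms of weight greater than }i.$$
Now solve for the $p_i$ by successive approximation.
\end{proof}

For a line bundle or a function $f$ on a group, let $\Theta^3f$ be the alternating product
$$(\Theta^3f)(z_1,z_2,z_3)=\prod_{J\subset\{1,2,3\}}f\Bigl(\sum_{j\in J}z_j\Bigr)^{(-1)^{|J|}},$$
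with sums taken in the group. A cubical structure on a line bundle $\mathcal L$ is a rigid, symmetric trivialization of $\Theta^3\mathcal L$ which satisfies the cocycle condition. We use the following results of Ando, Hopkins and Strickland \cite[Section 2]{AHS}. The ring $E_0BU\langle6\rangle$ represents cubical structures on the trivial bundle over $\widehat C$, and $E_0MU\langle6\rangle$ represents cubical structures on the ideal sheaf $\cI(0)$. In particular, exponential classes in $E^0BU\langle6\rangle$ correspond to cubical structures on the trivial bundle, by evaluation on $\prod_{i=1}^3(1-L_i)$ over $(\CC P^\infty)^3$.

By the theorem of the cube, every line bundle on $C$ has exactly one cubical structure. If $P$ is a point of order $\ell$, then $\cI(P)$ restricts to the structure sheaf on $\widehat C$. Its cubical structure therefore defines an exponential class
$$\rho_P\in E^0BU\langle6\rangle.$$
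Uniqueness gives $g\rho_P=\rho_{gP}$ for $g\in G$. Complex conjugation of bundles acts on cubical structures through $[-1]$, so it exchanges $\rho_P$ and $\rho_{-P}$. It also fixes the complexification $c:BString\to BU\langle6\rangle$ up to homotopy. Thus for $s=\pm P$ we have a well defined exponential class
$$\rho_s=c^*\rho_P\in E^0BString,\qquad g\rho_s=\rho_{gs}.$$

\begin{lemma}\label{ratio}
For all $s\in S$ we have $\rho_s=\rho_{s_0}\,q(e_s)$.
\end{lemma}

\begin{proof}
Let $s=\pm P$ and $s_0=\pm P_0$. The function $f=1-e_s/x$ has divisor $[P]+[-P]-[P_0]-[-P_0]$ and takes the value 1 at the origin. So the class $\rho_P\rho_{-P}\rho_{P_0}^{-1}\rho_{-P_0}^{-1}$ belongs to the cubical structure $\Theta^3f$. It is therefore the restriction of the exponential class on $BU$ whose value on a line bundle is $f(z)$. By Proposition \ref{known}(i) the latter pulls back to $q(e_s)^2$ on $BSpin$. Hence the two sides of the asserted equation have the same square. Both have constant term 1, and $E^0BString$ is a domain of characteristic zero.
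\end{proof}

\begin{lemma}\label{generator}
In Proposition \ref{known} one may take $t=\rho_{s_0}-1$. For $p=2$ the class $\rho_{s_0}$ is the image of the class $r$ in \eqref{LOthm}.
\end{lemma}

\begin{proof}
Let $p=2$ and write $C$ as $y^2+a_1xy+a_3y=x^3$ with $P_0=(0,0)$. By definition $r=c^*r_U$, where $r_U$ is the cubical structure of $\cI(0)$ divided by $\Theta^3(x/y)$. The divisor of $x/y$ is $[0]+[-P_0]-2[P_0]$. Hence $r_U=\rho_{P_0}^2\rho_{-P_0}^{-1}$ and $r=\rho_{s_0}$. That $r-1$ can serve as $t$ is \cite[Theorem 3.6]{LO}. The case $p=3$ is Proposition \ref{three}.
\end{proof}

We define the \emph{total class} by
$$R(x)=\rho_{s_0}\,q(x)\in\lim_j\,(E^*BString_j)[x].$$
This makes sense by Lemma \ref{chern}. The class is exponential, since both factors are. The group $G$ acts on the ring on the right, through the coefficients and through $gx=x_{gs_0}$.

\begin{prop}\label{invariant}
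The total class is $G$--invariant.
\end{prop}

\begin{proof}
Let $g\in G$ and $s=gs_0$. On a torus, $g$ takes $q(x)$ to
$$\prod_j\Bigl(1-\frac{x_s}{x_s(z_j)}\Bigr)=\prod_j\frac{x(z_j)-x}{x(z_j)-e_s}=\frac{q(x)}{q(e_s)}.$$
Thus $gR=\rho_s\,q(x)/q(e_s)$, which is $R$ by Lemma \ref{ratio}.
\end{proof}

Consider the polynomials
$$h=\prod_{s\in S}(x-e_s),\qquad\lambda_s=\prod_{t\ne s}\frac{x-e_t}{e_s-e_t},$$
of cohomological degrees $-d$ and $0$. The products $\lambda_sh^n$ form a basis of $E^*[x]$, and $g(\lambda_sh^n)=\lambda_{gs}h^n$. We define reduced classes $r_{n,s}\in E^{dn}BString$ by
\begin{equation}\label{defr}
R(x)=1+\sum_{n\ge0}\sum_{s\in S}r_{n,s}\,\lambda_sh^n.
\end{equation}
Setting $x=e_s$ gives $r_{0,s}=\rho_s-1$.

\begin{thm}\label{perm}
We have $E^*BString=E^*[\![r_{n,s}\mid n\ge0,\ s\in S]\!]$, and $gr_{n,s}=r_{n,gs}$ for all $g\in G$.
\end{thm}

\begin{proof}
The coefficients of $R-1$ in the basis $x^i$ are
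\begin{equation}\label{coeff}
t_0=\rho_{s_0}-1,\qquad t_i=(-1)^i\rho_{s_0}p_i\quad(i\ge1).
\end{equation}
They are free generators by Lemma \ref{generator}. The passage to the basis $\lambda_sh^n$ is block triangular, with invertible diagonal blocks of size $\ell+1$. So the $r_{n,s}$ arise from the $t_i$ by a continuous invertible linear substitution. The formula for the action follows from Proposition \ref{invariant}.
\end{proof}

\section{Norms and the $TMF$--cohomology of $BString$}\label{norms}

We now lift each monomial to the homotopy fixed points of its stabilizer and prove Theorem \ref{main}. The use of norms for this purpose is modelled on the twisted monoid rings of Hill, Hopkins and Ravenel \cite{HHR}. All equivariant maps are meant in the Borel sense.

Let $F\subset G$. An element of $\pi_*E^{hF}$ is a unit as soon as its image in $\pi_*E$ is one. If $F\subset\St$, then $\pi_0E^{hF}$ is an algebra over the Witt vectors $\WW=W(k)$.

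\begin{lemma}\label{transfer}
Let $F\subset G$ and $H=F\cap Q$. There is a map $E^{hH}\to E^{hF}$ which takes any lift of an $F$--invariant class in $E^*X$ to a lift of the same class. Moreover, $E^{hF}$ is a retract of $E^{hF'}$ whenever $H\subset F'\subset F$.
\end{lemma}

\begin{proof}
The index of $H$ in $F\cap\St$ is prime to $p$, and the trace $\WW\to\Z_p$ is onto. So there is an $\epsilon\in\WW$ with $\sum_{g\in F/H}g\epsilon=1$. Take the map $a\mapsto\tr_H^F(\epsilon a)$. Its composite with the restriction $E^{hF}\to E^{hF'}\to E^{hH}$ is multiplication by the unit $\tr_H^F(\epsilon)$.
\end{proof}

\begin{lemma}\label{norm}
Let $Z\subset H\subset Q$ and $n\ge0$. There is a map
$$\Nm:(E^{hZ})^{dn}X\lra(E^{hH})^{dn[H:Z]}X,$$
natural in the space $X$, which preserves $0$ and lifts $a\mapsto\prod_{g\in H/Z}ga$.
\end{lemma}

\begin{proof}
Let $V_0$ be the sum of four copies of the real regular representation of $H/Z$. The associated bundle over $B(H/Z)$ is spin. Its class $p_1/2$ is killed by the order of $H/Z$, which divides $\ell+1$. Hence the bundle associated to $V=n(\ell+1)V_0$ is string. The orientation $\sigma:MString\to E^{hG}$ then provides an $H$--equivariant Thom class $S^V\to\Sigma^{\dim V}E$ whose underlying map is the unit.

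Given a $Z$--map $a:X_+\to\Sigma^{dn}E$, form its smash power indexed by $H/Z$. Composing with the diagonal of $X$ and the multiplication of $E$ gives an $H$--map $X_+\to S^V\wedge E$. Apply the Thom class to obtain $\Nm(a)$.
\end{proof}

For $p=2$ we need the following facts from Hahn and Shi \cite[Theorems 1.1 and 1.2]{HaS}. Let $\alpha$ be the sign representation of $Z$. The $Z$--spectrum $E$ is Real oriented, every element of $E^{2j}$ has an equivariant lift of degree $j(1+\alpha)$, and $1\in E^0$ has an equivariant lift of degree $8-8\alpha$. In particular $(E^{hZ})^d$ contains a unit. This is also true for $p=3$, where $Z$ is trivial. By Lemma \ref{norm},
\begin{equation}\label{period}
(E^{hH})^{d[H:Z]}\text{ contains a unit for all }Z\subset H\subset Q.
\end{equation}

\begin{prop}\label{lifts}
The monomials $m\in\cM$ have lifts $\tilde m\in(E^{hG_m})^{|m|}BString$ such that only finitely many $\tilde m$ are non-zero on any given skeleton.
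\end{prop}

\begin{proof}
We first lift the variables to $E^{hZ}$. Write $q(x)=\sum q_{n,s}\lambda_sh^n$. Then $r_{n,s}=\rho_{s_0}q_{n,s}$ for $n>0$, and $r_{0,s}=\rho_{s_0}q_{0,s}-1$. Only the $p_i$ with $4i\ge dn$ contribute to $q_{n,s}$. By Lemma \ref{chern} it is a series in Chern monomials of degree at least $dn$. For $p=3$ this shows that almost all $r_{n,s}$ vanish on a given skeleton, and there is nothing to lift.

For $p=2$ the class $\rho_{s_0}$ lifts by Lemma \ref{generator}. For $q_{n,s}$ we argue as in \cite[Section 2]{LO}. Replace each Chern class by the Real Chern class of the complexified bundle, and each coefficient by an equivariant lift. This gives a lift of degree $8n(1+\alpha)$. Multiplication by the $n$th power of the class of degree $8-8\alpha$ moves it to degree $16n=dn$. On a connected complex of dimension $j$ the Real Chern classes of index greater than $j$ vanish, and so do all products of more than $j$ reduced classes. Hence the series is finite on each skeleton and vanishes there for large $n$.

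For both primes we now have lifts $\hat r_{n,s}\in(E^{hZ})^{dn}BString$, almost all of which vanish on a given skeleton. We may assume that they are reduced.

Let $m\in\cM$ and $Q_m=G_m\cap Q$. The group $Q_m/Z$ permutes the variables freely. So $m$ is a product of monomials of the form $\prod_{g\in Q_m/Z}gr_{n,s}$, and the corresponding product of the classes $\Nm(\hat r_{n,s})$ lifts $m$ to $E^{hQ_m}$. Lemma \ref{transfer} turns it into a lift $\tilde m$ to $E^{hG_m}$. This lift vanishes on the $j$--skeleton if one of the $\hat r_{n,s}$ involved does, or if there are more than $j$ factors. Only finitely many $m$ remain.
\end{proof}

For $F\subset G$ let $\cC_F$ be the $\infty$--category of $K(2)$--local $E$--modules with a semilinear action of $F$. The functor $(-)^{hF}$ preserves $K(2)$--local colimits, because Tate spectra vanish $K(2)$--locally \cite{HSa}.

\begin{proof}[Proof of Theorem \ref{main}]
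Put $X=BString$. The class $\tilde m$ is a map in $\cC_G$ from $E\wedge X_+$ to the coinduced module $P_m=\Sigma^{|m|}F((G/G_m)_+,E)$. Choose one $m$ from each orbit. On the skeleton $X_j$ almost all of these maps are null, so they define a map to the wedge of the $P_m$. These maps are compatible up to homotopy as $j$ varies. By the Milnor sequence they extend to a map
$$\Phi:E\wedge X_+\lra\bigvee_{m\in\cM/G}P_m$$
in $\cC_G$. On homotopy groups, the $E$--linear dual of $\Phi$ is
$$\prod_{m\in\cM}E^{*-|m|}\lra E^*X,\qquad(a_m)\mapsto\sum a_mm.$$
This is an isomorphism by Theorem \ref{perm}. A $K(2)$--local $E$--module with trivial dual has trivial reduction modulo $\m$, so it is trivial. Hence $\Phi$ is an equivalence.

Taking homotopy fixed points of $\Phi$ for the preimage of $\Gamma$ gives (ii). The lifts in the statement are the restrictions of the conjugates of the chosen $\tilde m$. Taking homotopy fixed points of the dual of $\Phi$ gives (iii), and (i) is the case $\Gamma=1$. Finally, the stabilizer of $r_{n,s_0}$ is a Borel subgroup, and we let $r_n$ be the lift of this monomial. For $p=2$ we may choose $r_0=\tilde r$ by Lemma \ref{generator}.
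\end{proof}

Let $\cH$ be the set of groups $H$ with $\{\pm1\}\subset H\subset\pm Q$, and put
$$W=\bigvee_\N\ \bigvee_{H\in\cH}E^{hH}.$$

\begin{cor}\label{retract}
The spectrum $\TM\wedge MString$ is a retract of $W$.
\end{cor}

\begin{proof}
By the Thom isomorphism and Theorem \ref{main}, it is a countable wedge of spectra $\Sigma^{|m|}E^{hG_m}$. By Lemma \ref{transfer}, such a spectrum is a retract of $\Sigma^{|m|}E^{hH}$ with $H=\pm Q_m\in\cH$. The degree $|m|$ is divisible by $d[Q_m:Z]$, so $E^{hQ_m}$ has a unit of degree $|m|$ by \eqref{period}. Its image in $E^*$ is fixed by $-1$, since $4$ divides $|m|$. Thus $E^{hH}$ has a unit of degree $|m|$ as well, again by Lemma \ref{transfer}.
\end{proof}

\section{The action of the stabilizer group on the homology of $MString$}\label{module}

In this section we show that $MString$ and $W$ have isomorphic Morava $K$--homology as representations of $\GG$. The plan of decomposing this representation first and realizing the decomposition afterwards is that of \cite{LS} and \cite{To}. Their Milnor--Moore argument produces cofree comodules. We replace it by an argument with traces, which allows finite stabilizers.

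A \emph{module} will be a $k$--vector space with a semilinear action of $\GG$ in which every vector has an open stabilizer. If $X$ has even $K(2)$--homology, then $E_0^\vee X$ is pro-free \cite[Proposition 8.4]{HSt} and $K_0X=E_0^\vee X/\m$ is a module. Write $\cF(Y)$ for the locally constant $k$--valued functions on $Y$. For $H\subset G$ we have by \cite{DH}
$$K_0E^{hH}\cong I_H:=\cF(\GG/H),\qquad(gf)(y)=g(f(g^{-1}y)).$$
This module is coinduced from $H$. Evaluation at the trivial coset identifies module maps $A\to\bigoplus_iI_H$ with $H$--equivariant $k$--linear maps $A\to\bigoplus_ik$.

Let $\St_1\subset\St$ be the pro-$p$ group of strict automorphisms, and let $N_i=1+p^{3i}\cO$ for $i\ge1$. These subgroups are open and normal in $\GG$, and the $N_i$ are torsion free. From the classification of finite subgroups \cite{He,Bu} we need two facts: $\Aut(C_0)$ is a maximal finite subgroup of $\St$, and every finite $p$--subgroup of $\St$ is conjugate in $\St$ to a subgroup of $Q$.

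Set $M=K_0MString$. This is a commutative $k$--algebra. A \emph{point} of $M$ is a ring homomorphism $\xi$ from $M$ to a field. Its \emph{inertia group} is $\GG_\xi=\{g\in\GG\mid\xi g=\xi\}$. For an open subgroup $U$, the ring $M$ is integral over $M^U$. So every maximal ideal of $M^U$ lies in the kernel of a point.

\begin{prop}\label{inertia}
\begin{enumerate}
\item Every inertia group is a finite subgroup of $\St$.
\item Every $H\in\cH$ is the inertia group of a $k$--linear point $\xi:M\to k(a)$ whose image is not contained in $k$. Here $a$ is an indeterminate.
\end{enumerate}
\end{prop}

\begin{proof}
An inertia group acts trivially on $k$, so it lies in $\St$. The restriction of $\xi$ to $K_0MU\langle6\rangle$ is a cubical structure on $\cI(0)$ over a field, and it is fixed by $\GG_\xi$. Proposition \ref{free} shows that $\GG_\xi\cap N_1$ is trivial. This proves (i).

For (ii), the Thom isomorphism of $\sigma$ identifies $M$ with $K_0BString$ as a ring with an action of $G$. We trivialize $E_2/\m$ and ignore degrees. For a $k$--algebra $A$, the $k$--algebra maps $M\to A$ are then the grouplike elements of $A[\![t_0,t_1,\ldots]\!]$, with $t_i$ as in \eqref{coeff}. For each $b\in A$ the total class gives such an element,
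$$R(b)=1+\nu(b),\qquad\nu(b)=\sum_ib^it_i.$$
The group $\Aut(C_0)/\pm1$ acts faithfully on the affine line $(C_0\setminus0)/\pm1$ with coordinate $x$. By Proposition \ref{invariant} we have $gR(b)=R(g\cdot b)$. Define $\xi:M\to k[a]$ by the grouplike element
$$\prod_{g\in H/\pm1}R(g\cdot a)\,R(g\cdot0)^{-1}.$$
It is fixed by $H$.

For $a=0$ it specializes to the point $\xi_0$ given by the element $1$. The inertia group of $\xi_0$ is finite and contains $\Aut(C_0)$, so it equals $\Aut(C_0)$. Therefore $\GG_\xi\subset\Aut(C_0)$. The linear term of our element is $\sum_{g\in H/\pm1}(\nu(g\cdot a)-\nu(g\cdot0))$. The $\nu(b)$ for distinct $b\in k(a)$ are linearly independent, by the Vandermonde determinant. So $\GG_\xi$ preserves the set $H\cdot a$, which forces $\GG_\xi=H$. It also follows that the linear term is non-zero. Hence $\xi\ne\xi_0$, and the image of $\xi$ is not contained in $k$.
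\end{proof}

For open subgroups $V\subset U$ let $\tr_V^U:M^V\to M^U$ be the trace $b\mapsto\sum_{g\in U/V}gb$. Its image is an ideal. The next lemma is a standard argument from the Galois theory of rings, compare \cite{CHR}.

\begin{lemma}\label{dedekind}
Let $\xi$ be a point with $\GG_\xi\cap U\subset V$. Then $\xi g\ne\xi$ on $M^V$ for all $g\in U\setminus V$, and $\xi$ does not vanish on $\tr_V^UM^V$.
\end{lemma}

\begin{proof}
Suppose that $g\in U$ and that $\xi g=\xi$ on $M^V$. Given $b_1,\ldots,b_n\in M$, form the product over the $V$--orbit of the polynomial $X_0-\sum b_iX_i$. It has coefficients in $M^V$. Applying $\xi$ and $\xi g$ and comparing linear factors, we find $v\in V$ with $\xi(gb_i)=\xi(vb_i)$ for all $i$. By compactness one $v$ works for all of $M$. Then $gv^{-1}\in\GG_\xi\cap U$, so $g\in V$.

Consequently $\xi$ occurs exactly once in the sum $\xi\circ\tr_V^U=\sum_{g\in U/V}\xi g$. By Dedekind's theorem on the linear independence of homomorphisms, the sum is non-zero.
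\end{proof}

The following proposition is our source of maps into $M$.

\begin{prop}\label{maps}
Let $H\subset\Aut(C_0)$ and $U_i=N_iH$. For every $b\in\tr_{U_2}^{U_1}M^{U_2}$ there is a module map $\phi_b:I_H\to M$ which takes the characteristic function $1_{U_1}$ to $b$.
\end{prop}

\begin{proof}
We first show that every finite subgroup $F\subset U_{i+1}$ is conjugate under $N_i$ to a subgroup of $H$. The projection $\theta:U_{i+1}=N_{i+1}\rtimes H\to H$ is injective on $F$, so $|F|$ divides 24. Therefore
$$u=\frac1{|F|}\sum_{f\in F}\theta(f)f^{-1}$$
lies in $1+|F|^{-1}p^{3i+3}\cO\subset N_i$. It satisfies $\theta(f)u=uf$ for all $f\in F$. Thus $uFu^{-1}\subset H$.

Next put $V_u=U_{i+1}\cap u^{-1}U_{i+2}u$ for $u\in N_i$. For each point $\xi$ the group $\GG_\xi\cap U_{i+1}$ is finite, so it lies in some $V_u$. By Lemma \ref{dedekind} the images of the traces from the groups $V_u$ add up to the unit ideal of $M^{U_{i+1}}$. Each $V_u$ is conjugate in $U_i$ to a subgroup of $U_{i+2}$. Applying the trace to $U_i$ we obtain
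$$J_i:=\tr_{U_{i+1}}^{U_i}M^{U_{i+1}}=\tr_{U_{i+2}}^{U_i}M^{U_{i+2}}=\tr_{U_{i+1}}^{U_i}J_{i+1}.$$

Starting from $b_1=b$ we can therefore choose $b_i\in J_i$ with $\tr_{U_{i+1}}^{U_i}b_{i+1}=b_i$. The maps $\cF(\GG/U_i)\to M$ given by $1_{gU_i}\mapsto gb_i$ are then compatible, and $I_H$ is the union of the $\cF(\GG/U_i)$.
\end{proof}

\begin{cor}\label{algretract}
The unit map $M\to K_0(\TM\wedge MString)$ has a left inverse in the category of modules.
\end{cor}

\begin{proof}
Take $H=Q$ in the proposition and let $J=\tr_{U_2}^{\St_1}M^{U_2}$. For a point $\xi$, the finite $p$--group $\GG_\xi\cap\St_1$ lies in $gQg^{-1}$ for some $g\in\St$. Then $\xi(gJ)\ne0$ by Lemma \ref{dedekind}. Hence the ideals $gJ$ add up to $M^{\St_1}$, and
$$\tr_{U_2}^\GG M^{U_2}=\tr_{\St_1}^\GG J=\tr_{\St_1}^\GG M^{\St_1}\supset\tr_{\St_1}^\GG k=\F_p.$$
So there is an element $b\in\tr_{U_2}^{U_1}M^{U_2}$ with $\phi_b(1)=\tr_{U_1}^\GG b=1$. We have $I_G\subset I_Q$ and $K_0(\TM\wedge MString)=I_G\otimes_kM$. The map $f\otimes y\mapsto\phi_b(f)y$ is a left inverse.
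\end{proof}

\begin{lemma}\label{fitting}
Let $H\subset G$.
\begin{enumerate}
\item An endomorphism of a direct sum of copies of $I_H$ is bijective if it is the identity on $\St_1$--invariants.
\item The module $I_H$ is a finite direct sum of modules with local endomorphism rings.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $I_H$ is the union of the finite modules $A_i=I_H^{N_i}$. Also, every non-zero module has non-zero $\St_1$--invariants.

Let $\mathfrak a$ be the two-sided ideal of those endomorphisms of $A_i$ which kill the $\St_1$--invariants. The elements of $1+\mathfrak a$ are injective, hence invertible. So $\mathfrak a$ lies in the radical of a finite ring and is nilpotent. If $f$ is as in (i), then on $N_i$--invariants $f-1$ is a matrix with entries in $\mathfrak a$. It is therefore nilpotent there, and (i) follows.

Since $I_H^{\St_1}$ is finite, $I_H$ is a finite sum of indecomposable modules. For an endomorphism of such a summand, the Fitting decompositions of the $N_i$--invariants are compatible. Hence the endomorphism is bijective or locally nilpotent. This proves (ii).
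\end{proof}

\begin{thm}\label{algsplit}
There is an isomorphism of modules $M\cong K_0W=\bigoplus_\N\bigoplus_{H\in\cH}I_H$.
\end{thm}

\begin{proof}
We use the theorems of Crawley--J\'onsson--Warfield and Azumaya \cite[26.5 and 12.6]{AF}. They concern a direct sum of countably generated modules with local endomorphism rings. Every summand of it is again a direct sum of copies of these modules, and the multiplicities are unique.

By Corollaries \ref{retract} and \ref{algretract}, $M$ is a summand of $K_0W$. So it is a countable direct sum of indecomposable summands of the $I_H$ with $H\in\cH$. We have to show that all multiplicities are infinite. For this it is enough to show that for each $H\in\cH$ the module $\bigoplus_\N I_H$ is a retract of $M^n$ for some finite $n$.

Let $\xi:M\to k(a)$ be as in Proposition \ref{inertia}(ii), and let $U_i=N_iH$. By Lemma \ref{dedekind}, $\xi$ does not vanish on the ideal $J_1=\tr_{U_2}^{U_1}M^{U_2}$, and on $M^{U_1}$ it differs from all $\xi g$ with $g\notin U_1$. By Dedekind's theorem there are $b_1,\ldots,b_n\in M^{U_1}$ and $\gamma_1,\ldots,\gamma_n\in k(a)$ with
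\begin{equation}\label{dual}
\sum_i\gamma_i\,\xi(gb_i)=1_{U_1}(g)\qquad\text{for all }g\in\GG.
\end{equation}
Pick $b\in J_1$ with $\xi(b)\ne0$. Replacing $b_i$ by $bb_i$ and $\gamma_i$ by $\gamma_i/\xi(b)$, we may assume that all $b_i$ lie in $J_1$.

Since $M$ is integral over $M^\GG$, there is a $v\in M^\GG$ for which $\xi(v)$ is transcendental over $k$. Choose a $k$--linear map $\mu:k(a)\to k[v]$ with $\mu\xi(v^j)=v^j$ for all $j$. Consider the module maps
$$\bigoplus_{j\ge0}I_H\,v^j\lra M^n\lra\bigoplus_{j\ge0}I_H\,v^j.$$
The first sends $fv^j$ to $(\phi_{b_i}(f)v^j)_i$. The second corresponds to the $H$--invariant map $(y_i)\mapsto\mu(\sum\gamma_i\xi(y_i))$. By \eqref{dual} the composite fixes all elements $1_{U_1}v^j$. Their translates span the $N_1$--invariants. So the composite is bijective by Lemma \ref{fitting}(i).
\end{proof}

\section{The splitting of $MString$}\label{realize}

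It remains to realize the module maps of the last section by maps of spectra. Let $\cW$ be the class of retracts of wedges of spectra $E^{hH}$ with $H\subset Q$. By Lemma \ref{transfer} and Corollary \ref{retract} it contains $W$ and $\TM\wedge MString$.

\begin{lemma}\label{profinite}
Let $H\subset Q$. There is a $Q$--set $B$ with $E\wedge E^{hH}\simeq E\wedge B_+$ in $\cC_Q$. On the left, $Q$ acts through the first factor.
\end{lemma}

\begin{proof}
We first construct a basis of $I_H$ which is permuted by $Q$. All subgroups of $Q$ are normal. Filter $Y=\GG/H$ by closed invariant subsets $\emptyset=Y_0\subset\cdots\subset Y_n=Y$ such that all points of $Y_j\setminus Y_{j-1}$ have the same stabilizer $Q_j$. This difference is a countable union of compact open subsets, and $Q/Q_j$ acts freely on it. So it has the form $Q/Q_j\times Y_j'$. Hence the kernel of the surjection $\cF(Y_j)\to\cF(Y_{j-1})$ has a basis consisting of orbits of type $Q/Q_j$. Extend one function from each orbit to a $Q_j$--invariant locally constant function on $Y$. The translates of these extensions, for all $j$, form the required basis $B$.

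An element $b\in B$ with stabilizer $Q_b$ is a $k$--linear combination of characteristic functions of $Q_b$--invariant open and closed sets. These functions are $Q_b$--invariant idempotents in $\pi_0(E\wedge E^{hH})$, which is the ring of continuous functions $Y\to E_0$. The space of idempotents of an $E_\infty$--ring is discrete, so they lift to the homotopy fixed points of $Q_b$. Lifting the coefficients to $\WW$, we obtain a map $E\wedge B_+\to E\wedge E^{hH}$ in $\cC_Q$. It is an isomorphism modulo $\m$ between pro-free modules, hence an equivalence.
\end{proof}

\begin{prop}\label{full}
For $X,X'\in\cW$, every module map $\psi:K_0X\to K_0X'$ is induced by a map $X\to X'$.
\end{prop}

\begin{proof}
We may assume that $X=E^{hH}$ and $X'=\bigvee_iE^{hH_i}$ with $H,H_i\subset Q$. Put $B'=\coprod_iQ/H_i$ and $P=E\wedge B'_+$. Then $X'=P^{hQ}$, so maps $X\to X'$ correspond to maps $E\wedge X\to P$ in $\cC_Q$. Modulo $\m$, the counit $E\wedge X'\to P$ induces the restriction
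$$\varepsilon:\bigoplus_i\cF(\GG/H_i)\lra\bigoplus_i\cF(Q/H_i)=k[B'].$$
A module map to $K_0X'$ is determined by its composite with $\varepsilon$. It is thus enough to realize $\varepsilon\psi$ by a map $E\wedge X\to P$ in $\cC_Q$.

By Lemma \ref{profinite} this amounts to lifting, for subgroups $F\subset Q$, certain $F$--invariant elements of $k[B']$ to $\pi_0P^{hF}$. Such an element is a finite $k$--linear combination of sums over $F$--orbits. The orbit sums lift as transfers, and the coefficients lift to $\WW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $\eta:MString\to\TM\wedge MString$ be the unit map. Compose the left inverse of Corollary \ref{algretract} with the isomorphism of Theorem \ref{algsplit}. By Proposition \ref{full} the result is induced by a map $\TM\wedge MString\to W$. Its composite with $\eta$ is an isomorphism on $K_0$. Hence
\begin{equation}\label{MW}
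MString\simeq W.
\end{equation}

For (i) we express the $E^{hH}$ with $H\in\cH$ in terms of modular forms, using two rules. First, if $F\subset G$ is not contained in $\St$, then a $\Z_p$--basis of $\WW$ gives $E^{h(F\cap\St)}\simeq E^{hF}\vee E^{hF}$. This applies to the groups which define $\TM$ and $\TM_0(3)$ at $p=2$, and $\TM$ and $\TM(2)$ at $p=3$. Their intersections with $\St$ are $\Aut(C_0)$, $\Z/6$, $\Aut(C_0)$ and $\{\pm1\}$. It also applies to $\TM_0(5)$ at $p=2$. Indeed, $\Aut(C_0)$ acts freely, hence transitively, on the 24 points of order 5. So $\TM_0(5)=E^{hF}$ for a group $F$ of order 8 with $F\cap\St=\Z/4$. The three subgroups of order 4 in $Q_8$ are conjugate in $G$.

Secondly, let $H\subset F\subset\Aut(C_0)$, with $H$ normal in $F$ and $F/H$ cyclic of order $n$ prime to $p$. Suppose that $\pi_jE^{hH}$ contains a unit and that $F/H$ acts faithfully on $E_j/\m$. One eigencomponent $v$ of this unit is again a unit. Then $1,v,\ldots,v^{n-1}$ is a basis of $\pi_*E^{hH}$ over $\pi_*E^{hF}$, so that $E^{hH}\simeq\bigvee_{i<n}\Sigma^{ij}E^{hF}$. By \eqref{period} and Lemma \ref{transfer} this applies to
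\begin{align*}
(H,F,j)&=(Q_8,\Aut(C_0),64)\text{ and }(\{\pm1\},\Z/6,16)&&\text{for }p=2,\\
(H,F,j)&=(\pm Q,\Aut(C_0),36)&&\text{for }p=3.
\end{align*}
Inserting these decompositions into \eqref{MW} gives (i).

By \eqref{MW} the spectrum $MString$ lies in $\cW$. So the left inverse of Corollary \ref{algretract} is induced by a map $\kappa:\TM\wedge MString\to MString$. Since $\kappa\eta$ is an equivalence, we may change $\kappa$ so that $\kappa\eta=1$. The Thom isomorphism and Theorem \ref{main} identify $\eta$ with the characteristic number map. This proves (iii).

The restriction $\tau:\TM\to MString$ of $\kappa$ is unital. We claim that $\sigma\tau$ is an equivalence; then $\tau(\sigma\tau)^{-1}$ is a unital section of $\sigma$. The endomorphism $f$ of $I_G$ induced by $\sigma\tau$ fixes $1$. By Lemma \ref{fitting}(i) it suffices to show that $f$ fixes all $\St_1$--invariants. For $p=2$ this is clear, because $\St_1$ acts transitively on $\GG/G$.

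For $p=3$ there are two orbits $O_1$ and $O_2$. Their stabilizers are conjugate in $\St_1$ to $Q$ and to $\omega Q\omega^{-1}$, where $\omega\in\St$ has order 8. On the abelian quotient $\St_1/(1+3\cO)\cong\F_9$, conjugation by $\omega$ is multiplication by an element of order 4. So the two groups map to different lines and are not conjugate in $\St_1$. Hence the stabilizer of any $y\in O_1$ acts freely on $O_2$. The function $1_{O_2}$ is then a trace for this group of order 3. So is $f(1_{O_2})$, which therefore vanishes at $y$. In the same way $f(1_{O_1})$ vanishes on $O_2$. As $f(1)=1$, both characteristic functions are fixed. This proves (ii).
\end{proof}

\section{The uncompleted $TMF_0(3)$--cohomology of $BString$}\label{uncomp}

In this section $p=2$ and spectra are no longer $K(2)$--localized. We derive Theorem \ref{uncompleted} from \eqref{LOthm} with the chromatic and the arithmetic fracture square.

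\begin{proof}[Proof of Theorem \ref{uncompleted}]
We have $T^0=A=\Z_{(2)}[v,(v-27)^{-1}]$ with $v=a_1^3/a_3$. The calculation of Mahowald and Rezk \cite{MR} shows that each $T^n$ has a finite filtration whose quotients are submodules of $A$, $A/2$ or $A/(2,v)$. It follows that $T_2^n$ and $\widehat T^n$ are the completions of $T^n$ at $(2)$ and at $(2,v)$, and that
$$T^*\subset T_2^*\subset\widehat T^*.$$

Let $T'$ be any of these three theories. Then $T'^*BSpin=T'^*[\![\pi_1,\pi_2,\ldots]\!]$. For $T$ and $\widehat T$ this is \cite[Theorem 1.1]{LO} and its proof, and for $T_2$ it follows by $2$--completion. By \eqref{LOthm} this ring injects into $\widehat T^*BString$, hence into $T'^*BString$. Let $Y$ be the suspension spectrum of the cofibre of $BString\to BSpin$. We conclude that the map $T'^*Y\to T'^*BSpin$ is zero and that
$$T'^{*+1}Y\cong T'^*BString/T'^*BSpin.$$

The space $K(\Z,3)$ has the $K(1)$--homology of a point \cite{RW}, so $Y$ is $K(1)$--acyclic. By the chromatic fracture square, the fibre of $T_2\to\widehat T$ is the fibre of $L_{K(1)}T\to L_{K(1)}\widehat T$, which is $K(1)$--local. Together with \eqref{LOthm} this gives
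$$T_2^{*+1}Y\cong\widehat T^{*+1}Y\cong\tilde r\cdot\widehat T^*[\![\tilde r,\pi_1,\pi_2,\ldots]\!].$$

The cofibre $V$ of $T\to T_2$ is rational, with $V^*=T_2^*/T^*$. So $V^*Y$ injects into $V^*BSpin$, with image $p_1^{\mathbb Q}\cdot H^*(BSpin;V^*)$. The map $T_2^*Y\to V^*Y$ vanishes, because its composite with this injection factors through the zero map $T_2^*Y\to T_2^*BSpin$. We obtain the short exact sequence
$$0\lra V^*Y\lra T^{*+1}Y\lra T_2^{*+1}Y\lra0,$$
which is the one asserted. Power series with coefficients in $T^*$ map into the proper subgroup $\tilde r\cdot T^*[\![\tilde r,\pi_1,\pi_2,\ldots]\!]$ of its last term.
\end{proof}

\appendix
\section{Two computations with cubical structures}

The first computation completes the proof of Lemma \ref{generator}. We use the notation of Section \ref{total}.

\begin{prop}\label{three}
For $p=3$ we have $E^*BString=E^*[\![\rho_{s_0}-1,p_1,p_2,\ldots]\!]$.
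\end{prop}

\begin{proof}
Let $\beta:S^8\to BString$ be a generator. The map $\beta^*$ kills products of reduced classes. We show that modulo $\m$ it kills all $p_i$ but not $\rho_{s_0}-1$. Then the coefficient of $t$ in $\rho_{s_0}-1$ is a unit, and the claim follows from Proposition \ref{known}.

Complexification is an isomorphism on $\pi_8$. For a suitable sign of $\beta$, the pullback of $c\beta$ to $(\CC P^1)^4$ is therefore $\prod_{i=1}^4(1-L_i)$. To evaluate $\rho_P$ on it, choose an invariant differential on $C$ with dual derivation $D$, and embed $E_0$ in $\CC$. Let $u$ be the additive parameter of the complex curve and let $u_P$ be a parameter of $P$. The cubical structure of $\cI(P)$ is $\Theta^3f$ for $f(u)=\sigma_W(u-u_P)$, where $\sigma_W$ is the Weierstrass sigma function. Since $\rho_P$ is exponential and
$$(1-L_3)(1-L_4)=(1-L_3)+(1-L_4)-(1-L_3L_4),$$
the value we want is
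$$\prod_{J\subset\{1,2,3,4\}}f\Bigl(\sum_{j\in J}u_j\Bigr)^{(-1)^{|J|}}\equiv1+(\log f)^{(4)}(0)\,u_1u_2u_3u_4\mod(u_1^2,\ldots,u_4^2).$$
Here $(\log f)^{(4)}(0)=-\wp''(u_P)=-(D^2x)(P)$.

On the curve $y^2=x^3-x$ we may take $Dx=2y$ and $Dy=3x^2-1$. So modulo $\m$ the function $D^2x$ is a non-zero constant. Thus $\beta^*\rho_s$ modulo $\m$ is different from 1 and independent of $s$. By Lemma \ref{ratio} the polynomial $\beta^*q(x)-1$ vanishes modulo $\m$ at the three points $e_s$. By Lemma \ref{chern} it has degree at most 2. Hence it is zero modulo $\m$.
\end{proof}

The second computation was used in Proposition \ref{inertia}. The finiteness of inertia groups which it implies is implicit in the splittings of \cite{HR,LS,To}. We give a direct proof.

\begin{prop}\label{free}
Let $\Omega$ be a field containing $k$. No element $g\ne1$ of $1+p^2\cO$ fixes a cubical structure on $\cI(0)$ over $\widehat C_0\otimes_k\Omega$.
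\end{prop}

\begin{proof}
The endomorphism $g-1$ has some height $n\ge4$. So $g(z)=z+bz^{p^n}+\ldots$ with $b\ne0$. A cubical structure has the form $f\cdot\Theta^3(z)$ for an invertible power series $f(z_1,z_2,z_3)$. If $g$ fixes it, then
$$\Theta^3\Bigl(\frac{g(z)}z\Bigr)=\frac{f(z_1,z_2,z_3)}{f(g(z_1),g(z_2),g(z_3))}.$$
The right side is 1 modulo terms of degree at least $p^n$. Modulo such terms the left side is
$$1+b\sum_{J\subset\{1,2,3\}}(-1)^{|J|}\Bigl(\sum_{j\in J}z_j\Bigr)^{p^n-1},$$
now with ordinary sums. Only $J=\{1,2,3\}$ contributes to the coefficient of $z_1^{p-1}z_2^{p^2-p}z_3^{p^n-p^2}$. By Lucas' theorem this coefficient is $-b\neq 0$, a contradiction.
\end{proof}

\end{document}
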